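\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{innerclaim}{Claim}
\newenvironment{claim}[1]{\renewcommand{\theinnerclaim}{#1}\begin{innerclaim}}{\end{innerclaim}}

\begin{document}
\title{The Birmel\'e--Bondy--Reed conjecture on long cycles holds for large $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that any two cycles of length at least $\ell$ in a graph have a common vertex. Birmel\'e, Bondy and Reed conjectured that some set of at most $\ell$ vertices then meets all these cycles. The best previous bound, due to Ma and Zu, was $3\ell/2+7/2$. We prove the conjecture for all sufficiently large $\ell$. The bound $\ell$ is best possible.
\end{abstract}

\section{Introduction}
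A \emph{transversal} of a family $\mathscr F$ in a graph $G$ is a set of vertices meeting every subgraph of $G$ that belongs to $\mathscr F$. The family has the \emph{Erd\H{o}s--P\'osa property} if the absence of $k$ vertex-disjoint members always forces a transversal of size bounded in terms of $k$. The name comes from the theorem of Erd\H{o}s and P\'osa \cite{EP} that cycles behave in this way.

Write $\mathscr F_\ell$ for the cycles of length at least $\ell$. For this family, Birmel\'e, Bondy and Reed \cite{BBR} obtained transversals of size $O(\ell k^2)$, and Fiorini and Herinckx \cite{FH} of size $O(\ell k\log k)$. The correct order of magnitude, $\ell k+k\log k$, was determined by Mousset, Noever, \v{S}kori\'c and Weissenberger \cite{MNSW}. For $k=2$ there is a precise prediction.

\begin{conjecture}[Birmel\'e, Bondy and Reed \cite{BBR}]\label{conj}
For every $\ell\ge3$, a graph in which no two cycles of $\mathscr F_\ell$ are vertex-disjoint has a transversal of $\mathscr F_\ell$ with at most $\ell$ vertices.
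\end{conjecture}

The graph $K_{2\ell-1}$ needs $\ell$ vertices. The conjecture is known for $\ell=3$ by work of Lov\'asz \cite{Lov}, and for $\ell=4,5$ by work of Birmel\'e \cite{Bir}. The general upper bound has gone from $2\ell+3$ in \cite{BBR} to $5\ell/3+29/2$, by Meierling, Rautenbach and Sasse \cite{MRS}, and then to $3\ell/2+7/2$, by Ma and Zu \cite{MZ}. We establish the conjectured bound for all but finitely many $\ell$.

\begin{theorem}\label{main}
There is an integer $\ell_0$ such that for every $\ell\ge\ell_0$, a graph in which no two cycles of $\mathscr F_\ell$ are vertex-disjoint has a transversal of $\mathscr F_\ell$ with at most $\ell$ vertices.
\end{theorem}

Together with \cite{MZ}, this gives the bound $\ell+O(1)$ for all $\ell\ge3$. Our $\ell_0$ is very large and we do not compute it; the cases $6\le\ell<\ell_0$ of Conjecture~\ref{conj} remain open. Graphs with no cycle in $\mathscr F_\ell$ have treewidth at most $\ell-2$ \cite{Bir2}. So the graphs in Theorem~\ref{main} have treewidth at most $2\ell-2$, which is again attained by $K_{2\ell-1}$. See \cite{GHOR,JM} for treewidth bounds when other disjoint unions of cycles are excluded.

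Several ingredients of the proof have antecedents. The rank defined below is modelled on the rank function of a tangle \cite{RS}. Claim A1 uses the method of cutting cycles into segments and rerouting along $4$-cycles of an auxiliary graph, as in Chen, Faudree and Gould \cite{CFG} and Ma and Zhao \cite{MZh}. Stronger bounds for the analogous question about paths appear in \cite{NSTW,BCPS}. The gadgets in Claim B3 are adjusters in the sense of Liu and Montgomery \cite{LM}, and the use of depth-first search in Claim D2 follows Krivelevich \cite{Kri}.

Section~2 fixes the notation and lists the tools that we quote. Theorem~\ref{main} is proved in Section~3.

\section{The notation}
Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. We often identify a subgraph with its vertex set. Thus $|P|$ is the number of vertices of a path $P$, while its \emph{length} is the number of edges. An \emph{$(A,B)$-path} meets $A$ exactly in its first vertex and $B$ exactly in its last vertex. We write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$.

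A cycle is \emph{long} if its length is at least $\ell$, and \emph{short} otherwise. From now on transversals are transversals of $\mathscr F_\ell$, and $\tau(H)$ is the least size of one in $H$. A path is \emph{extendable} in $H$ if it is a subpath of a long cycle of $H$.

Let $H$ have no two disjoint long cycles, and let $X\subseteq V(H)$. All long cycles of $H-X$ lie in one component, which we denote by $\beta_H(X)$. If there are none, put $\beta_H(X)=\emptyset$. The \emph{rank} of a set $A$ in $H$ is
\[
\rho_H(A)=\min\{|X| : A\cap\beta_H(X)=\emptyset\}.
\]
Vertices of $A$ outside $H$ play no role here. The rank has the following properties.
\begin{itemize}
\item[(R1)] $\rho_H$ is monotone and subadditive, and $\rho_H(A)\le|A|$. If $H'$ is an induced subgraph of $H$, then $\rho_{H'}(A)\le\rho_H(A)$.
\item[(R2)] Every transversal of $H$, and so every long cycle of $H$, has rank $\tau(H)$.
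\item[(R3)] $\rho_{H-B}(A)\ge\rho_H(A)-\rho_H(B)$. In particular, $\tau(H-B)\ge\tau(H)-\rho_H(B)$.
\item[(R4)] If $\rho_H(A),\rho_H(B)\ge s$, then $H$ has $s$ disjoint $(A,B)$-paths.
\item[(R5)] If $S\subseteq W\subseteq V(H)$, then $\rho_{H-(W\setminus S)}(S)\ge\tau(H)-|W\setminus S|-\tau(H-W)$.
\end{itemize}
Indeed, (R1) holds because $\beta_H(X)$ can only shrink when $X$ grows or $H$ shrinks, and (R2) is immediate. For (R3), if $\beta_H(X)$ avoids $B$, then $\beta_H(X\cup Y)\subseteq\beta_{H-B}(Y)$ for every $Y\subseteq V(H-B)$. For (R4), if $|X|<s$ then $\beta_H(X)$ meets both $A$ and $B$, so Menger's theorem applies. Finally, (R5) follows by applying (R3) twice.

We also use three standard facts.
\begin{itemize}
\item[(T1)] Let $B_1,B_2$ be disjoint sets. If for $i=1,2$ there are $2s$ disjoint paths from $A$ to $B_i$, then there are $2s$ disjoint paths from $A$ of which $s$ end in each $B_i$. This stays true if all paths are required to be $(A,B_1\cup B_2)$-paths. It is the augmentation property of the linkage matroid \cite{Per}.
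\item[(T2)] A graph of average degree $d\ge2$ contains a path and a cycle, each of length at least $d$ \cite{EG}.
\item[(T3)] For every $\gamma>0$ there is $t$ such that every sufficiently large bipartite graph, say of order $n$, has a vertex set $Q$ and at most $t$ disjoint paths with the following properties: at most $\gamma n^2$ edges avoid $Q$, and the paths cover at least $2|Q|-\gamma n$ vertices.
\end{itemize}
Fact (T3) is a routine consequence of the regularity lemma \cite{Sze}, in the manner of \cite{Luc}. Take a regular partition refining the bipartition. By K\H{o}nig's theorem, the reduced graph has a matching and a vertex cover of the same size. Let $Q$ be the union of the clusters in the cover, and take an almost spanning path in each regular pair of the matching.

\section{Proof of Theorem \ref{main}}
Let $\ell$ be sufficiently large and let $G$ have no two disjoint long cycles. The letter $H$ always denotes an induced subgraph of $G$. Constants in asymptotic notation are absolute. Put
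\[
\Delta=\lceil\ell^{0.99}\rceil .
\]

The proof has four parts. We first show that paths of large rank are close to each other. We deduce that if $\tau(G)$ is about $\ell$ or more, then extendable paths of moderate size lie on cycles of length $\ell$ or $\ell+1$. Since every long cycle is a transversal, a counterexample must then have many minimum transversals that are cycles. In the last two parts we use these to show that it is bipartite and dense, and then to find two disjoint long cycles in it.

\subsection{Short connections}

\begin{claim}{A1}
Let $s$ be sufficiently large. Suppose that a cycle $Z$ and a path $P$ are disjoint and are joined by $s$ disjoint $(Z,P)$-paths, called legs. Then the union of $Z$, $P$ and the legs has a cycle containing at least $s^{2/3}/15$ legs.
\end{claim}
\begin{proof}
Put $n=\lfloor s^{2/3}/3\rfloor$ and $K=\lceil s/n\rceil$. Cut each of $Z$ and $P$ into $n$ disjoint subpaths, called blocks, each containing at most $K$ ends of legs. Starting from $Z$, we modify a cycle in steps, each of which uses up at most four blocks. A leg is \emph{available} if both its blocks are unused. The current cycle will contain every unused block of $Z$ as a subpath. It will avoid the unused blocks of $P$ and the interiors of the available legs.

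After fewer than $s/(8K)$ steps, at least $s/2$ legs are available. Suppose that two of them join the same two blocks. Then we replace the part of the block of $Z$ between them by a detour through these legs and the block of $P$.

Otherwise, since $n\binom{s/(2n)}{2}>2\binom n2$, there are two blocks $J,J'$ of $P$ and three blocks of $Z$, each joined to both $J$ and $J'$ by available legs. Orient the current cycle. In two of the three blocks, the legs to $J$ and $J'$ occur in the same order. So we may name their ends $a,a'$ in one block and $b,b'$ in the other, in cyclic order $a,a',b,b'$, with $a,b$ joined to $J$ and $a',b'$ joined to $J'$. Remove the segments from $a$ to $a'$ and from $b$ to $b'$. Join $a$ to $b$ through $J$, and $a'$ to $b'$ through $J'$. The result is again a single cycle.

Each step keeps the earlier legs and adds at least two. We end with at least $s/(4K)\ge s^{2/3}/15$ legs.
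\end{proof}

\begin{claim}{A2}
Let a path $P$ and cycles $Z_1,Z_2$ in $G$ be pairwise disjoint, and let $s\ge\ell^{1/3}$. Among any $2s$ disjoint $(P,Z_1\cup Z_2)$-paths of which $s$ end in each $Z_i$, one has length at most $30\ell s^{-2/3}$.
\end{claim}
\begin{proof}
Cut $P$ just after the first vertex by which half of the paths to one of the cycles have started. This gives two disjoint subpaths, one with at least $s/2$ paths to $Z_1$ and the other with at least $s/2$ paths to $Z_2$. If all the paths were longer than $30\ell s^{-2/3}$, Claim A1 would give two disjoint long cycles.
\end{proof}

\begin{claim}{A3}
If $\tau(H)\ge\Delta/2$ and $\ell^{0.8}\le w\le\Delta$, then $H$ has a cycle of length at most $3w$ and rank $\Omega(\Delta w^2/\ell^2)$.
\end{claim}
\begin{proof}
Call a family of disjoint paths in $H$ \emph{$\lambda$-strong} if every set meeting $j$ of its members has rank at least $j/\lambda$. By (R1) and (R2), the vertices of a minimum transversal $T$ form a $1$-strong family.

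Suppose that $\mathcal L$ is $\lambda$-strong, and that $\mathcal L'$ is a family of disjoint paths with one marked vertex on each, the marks lying on distinct members of $\mathcal L$. Then $\mathcal L'$ is $(\lambda+1)$-strong. To see this, let $A$ meet $j$ members of $\mathcal L'$ and avoid $\beta_H(X)$. At most $|X|$ of these members meet $X$. The others avoid $\beta_H(X)$, so their marks have rank at most $|X|$, and there are at most $\lambda|X|$ of them.

We shall also use a simple observation. If two disjoint paths $I,J$ are joined by at least two disjoint $(I,J)$-paths, then the first and last of these along $I$ lie on a cycle that contains an end of each of them.

Let $C$ be a long cycle of $H$. By (R4) there are $\tau(H)$ disjoint $(T,C)$-paths, and they form a $2$-strong family. Let $B$ be the set of their ends on $C$. Cut $C$ into two paths $P_1,P_2$ that share $B$ as evenly as possible. By (R4) there is a family $\mathcal L$ of $s=\Omega(\Delta)$ disjoint paths from $B\cap P_1$ to $B\cap P_2$, and it is $3$-strong. Choose a $(P_1,P_2)$-path inside each member.

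Cut each $P_i$ into eight subpaths, each containing at most $\lceil s/8\rceil$ ends of the chosen paths. Call a pair of subpaths \emph{heavy} if at least $s/128$ chosen paths join them. The heavy pairs account for more than $s/2$ paths, so they cannot be covered by three subpaths. By K\H{o}nig's theorem there are four disjoint heavy pairs. They give four disjoint cycles, each meeting $\Omega(\Delta)$ members of $\mathcal L$. Three of these, say $Z_1,Z_2,Z_3$, are short.

Choose a set $B_1\subseteq Z_1$ of $\Omega(\Delta)$ vertices on distinct members of $\mathcal L$. By (R4) and (T1), there is a family $\mathcal L'$ of $\Omega(\Delta)$ disjoint paths starting in $B_1$, half ending in $Z_2$ and half in $Z_3$. It is $4$-strong. Say that a path has \emph{type $ij$} if it joins $Z_i$ to $Z_j$ and has no inner vertex on the three cycles. A member ending in $Z_2$ contains a path of type $12$, or paths of both types $13$ and $23$. The symmetric statement holds for $Z_3$. Hence we can choose, inside distinct members of $\mathcal L'$, $\Omega(\Delta)$ paths of each of two different types.

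The two types share a cycle. Apply Claim A2 with this cycle, minus an edge, as $P$. It shows that for one of the types, $\Omega(\Delta)$ chosen paths have length $O(\ell\Delta^{-2/3})\le w/2$. Cut each of the two short cycles that they join into at most $2\ell/w$ subpaths with at most $w$ vertices. Some two subpaths are joined by $\Omega(\Delta w^2/\ell^2)$ of these paths. The observation gives a cycle of length at most $3w$ that meets this many members of $\mathcal L'$.
\end{proof}

\begin{claim}{A4}
If $P,P'$ are paths in $G$ with $\rho_H(P),\rho_H(P')\ge\Delta$, then $H$ contains a $(P,P')$-path of length at most $\Delta$.
\end{claim}
\begin{proof}
We have $\tau(H)\ge\Delta$. Apply Claim A3 successively in $H$, $H-Z_1$ and $H-Z_1-Z_2$, with $w=\ell^{0.98},\ell^{0.94},\ell^{0.86}$, to obtain cycles $Z_1,Z_2,Z_3$. Their ranks in the respective graphs are $\Omega(\ell^{0.95})$, $\Omega(\ell^{0.87})$ and $\Omega(\ell^{0.71})$. Put $s=\lceil\ell^{0.7}\rceil$. By (R1) and (R3), for $i\ne j$ each of $Z_i,P,P'$ has rank at least $2s$ in $H-Z_j$.

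Suppose that the claim fails. Then each $Z_i$ is at distance more than $\Delta/4$ in $H$ from $P$ or from $P'$. We may assume that two of them, $Z_i$ and $Z_j$, are this far from $P$. By (R4) and (T1), $H$ has $2s$ disjoint $(P,Z_i\cup Z_j)$-paths, with $s$ ending in each cycle. All are longer than $\Delta/4$, contrary to Claim A2.
\end{proof}

\subsection{Cycles of length $\ell$ or $\ell+1$}

\begin{claim}{B1}
If $R$ is extendable in $H$, then $\tau(H-R)\le\max\{\ell-|R|,0\}+3\Delta$.
\end{claim}
\begin{proof}
Let $Z$ be a long cycle of $H$ with $R$ as a subpath. Adding a vertex to $R$ lowers $\tau(H-R)$ by at most one, so we may extend $R$ along $Z$ and assume that $|R|\ge\ell$.

Put $H'=H-R$ and suppose that $\tau(H')>3\Delta$. The path $Z-R$ is a transversal of $H'$, so its rank in $H'$ exceeds $3\Delta$. Let $S$ and $S'$ be its shortest initial and terminal segments of rank $\Delta$. They are disjoint by (R1). Claim A4 gives an $(S,S')$-path $P$ in $H'$ of length at most $\Delta$. Now $R\cup S\cup P\cup S'$ contains a long cycle. But $\rho_{H'}(S\cup P\cup S')\le3\Delta$, so by (R3) there is a long cycle disjoint from it, a contradiction.
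\end{proof}

Claim B1 already gives $\tau(G)\le\ell+O(\ell^{0.99})$. We need the following consequence of it, obtained from (R5) and (R3). If $\tau(H)\ge\ell-\Delta$ and $W$ is an extendable path in $H$ with $|W|\le\ell$, then for all $S\subseteq W$ and $E\subseteq V(H)$,
\begin{equation}\label{near}
\rho_{H-(W\setminus S)-E}(S)\ge|S|-|E|-4\Delta .
\end{equation}

\begin{claim}{B2}
Let $\tau(H)\ge\ell-\Delta$ and let $R$ be a path in $H$ with $|R|\ge2$. Either of the following conditions implies that $R$ is extendable in $H$.
\begin{itemize}
\item[(a)] $R$ is a subpath of a cycle $Z$ of $H$ with $\rho_{H-R}(Z-R)\ge2$.
\item[(b)] $H$ has two disjoint paths from the ends of $R$ to a long cycle $D$ of $H-R$, meeting $R$ only in their first vertices.
\end{itemize}
\end{claim}
\begin{proof}
Assume (a), and take a long cycle $D$ of $H-R$. For every set $X$ of at most one vertex, $\beta_{H-R}(X)$ contains $D-X$ and meets the path $Z-R$. Hence it contains an end of $Z-R$. So (b) holds by Menger's theorem.

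Assume (b). We use downward induction on $|R|$. The two arcs of $D$ complete $R$ to cycles $Z_1,Z_2$, one of which has length at least $|R|+\ell/2$. So we are done if $|R|\ge\ell/2$. Otherwise $\tau(H-R)\ge\ell/2-\Delta$, and by (R1) and (R2) we have $\rho_{H-R}(Z_i-R)\ge3$ for some $i$. Extending $R$ by one vertex along $Z_i$ gives a path that satisfies (a), and hence (b).
\end{proof}

\begin{claim}{B3}
Let $\tau(H)\ge\ell-\Delta$. Every extendable path $R$ in $H$ with $|R|\le0.7\ell$ is a subpath of a cycle of $H$ of length $\ell$ or $\ell+1$.
\end{claim}
\begin{proof}
Put $u=\lceil\ell^{0.995}\rceil$. Choose $t=2^m$ with $\ell^{0.997}\le t<2\ell^{0.997}$, and put $h=\lceil0.1\ell/t\rceil$. Extend $R$ to an extendable path $W$ with $\lfloor0.998\ell\rfloor$ vertices, consisting of consecutive segments
\[
S,\ R,\ K_1,\dots,K_h,\ J_1,\dots,J_m,\ L,\ S',\ I_1,I_1',\dots,I_m,I_m',\ I .
\]
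Here $|S|=|S'|=u$, $|K_i|=|I_i|=|I_i'|=t$, $|J_i|=2t$ and $|I|=\lfloor0.02\ell\rfloor$, and $L$ takes up the remaining vertices. Let $W_0$ be the part of $W$ from $S$ to $S'$ inclusive, so that $|W_0|=0.978\ell+o(\ell)$.

We shall add $h+4m+1$ paths of length at most $\Delta$, each with its ends on $W$ and its interior disjoint from $W$ and from the earlier paths. Let $E$ be the set of inner vertices of the paths added so far. We always have $|E|=O(\ell^{0.993})$. So by \eqref{near}, every $A\subseteq W$ has rank at least $|A|-o(u)$ in $H-(W\setminus A)-E$.

\smallskip\noindent\emph{Step 1: shortcuts and cycles.}
For each of the segments $K_i,I_i,I_i',I$ in turn, Claim A4 lets us add a path from its first $u$ vertices to its last $u$ vertices. For $K_i$, this is a shortcut that saves between $(1-o(1))t$ and $t-1$ edges. For $I_i,I_i',I$, it closes a cycle, which we call $Q_i,Q_i',Q$ respectively. Each of these cycles contains all but at most $2u$ vertices of its segment, and at most $\Delta$ other vertices.

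\smallskip\noindent\emph{Step 2: detours.}
For $i=1,\dots,m$ in turn, put $A=(Q_i\cup Q_i')\cap W$. By (R4), the graph $H-(W\setminus(A\cup J_i))-E$ has at least $2t-5u$ disjoint $(J_i,A)$-paths. At least $t-5u$ of them end in each of $Q_i,Q_i'$. By Claim A2 with $s=u$, one of the two cycles, say $Q_i$, receives fewer than $u$ paths longer than $\Delta$. Thus more than half of the vertices of $Q_i$ are ends of paths of length at most $\Delta$.

Choose $\delta_i\in\{2^{i-1},2^{i-1}+1\}$ with the parity of $|Q_i|$. By the pigeonhole principle, two of these ends are at distance $(|Q_i|-\delta_i)/2$ along $Q_i$. Add their two paths. The part of $J_i$ between these paths can now be replaced by a detour through either arc of $Q_i$, and the two detours differ in length by $\delta_i$.

Let $F$ be obtained from $W_0$ by taking every longer detour and no shortcut, and put $F^\circ=F-S-S'$. Let $U$ be the set of vertices outside $F$ on the shortcuts and the shorter detours. Then $F,U,Q$ are pairwise disjoint, $|U|=o(\ell)$, and $F$ differs from $W_0$ in $o(\ell)$ vertices.

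List the possible savings as $\delta_1,\dots,\delta_m$, followed by those of the shortcuts. Each term exceeds the sum of the previous terms by at most $2$, and the total is at least $0.09\ell$. Hence, of any two consecutive integers in $[0,0.09\ell]$, at least one is a sum of some of the terms. It therefore suffices to find a cycle of $H-U$, of length between $\ell$ and $1.02\ell$, with $F^\circ$ as a subpath.

\smallskip\noindent\emph{Step 3: closing the path.}
Since $|W|+|E|<\ell-\Delta$, there is a long cycle $D$ in $H-W-E$. By \eqref{near}, (R4) and (T1), there are disjoint paths from $D$ to $S$ and from $D$ to $S'$ that meet $W\cup E$ only in their last vertices. Together with a subpath of $F$ and the longer arc of $D$, they form a long cycle that contains $F^\circ$ and avoids $U\cup Q$. On this cycle choose a path $F'\supseteq F^\circ$ with $\lfloor0.995\ell\rfloor$ vertices, whose two end segments $T_1,T_2$ of $\lfloor0.001\ell\rfloor$ vertices lie outside $F^\circ$.

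We have $|F'\setminus W|\le0.017\ell+o(\ell)$. Applying \eqref{near} to $W$ and to $F'$ gives, respectively,
\[
\rho_{H-F'-U}(Q)\ge0.003\ell-o(\ell),\qquad
\rho_{H-(F'\setminus T_i)-U}(T_i)\ge0.001\ell-o(\ell).
\]
Apply Claim A4 in $H-(F'\setminus T_1)-U$ to get a $(T_1,Q)$-path $Y_1$. Apply it in $H-(F'\setminus T_2)-U-Y_1$ to get a $(T_2,Q)$-path $Y_2$. Both have length at most $\Delta$. These two paths, the part of $F'$ between them and the longer arc of $Q$ form a cycle of $H-U$ containing $F^\circ$. Its length lies between $(0.993+0.01)\ell-o(\ell)$ and $(0.995+0.02)\ell+o(\ell)$, as required.
\end{proof}

\subsection{Paths in a counterexample}
For the rest of the proof, suppose that $\tau(G)\ge\ell+1$. We may assume that every vertex lies on a long cycle. There is no cycle of length $\ell$, since it would be a transversal. Call a cycle \emph{tight} if its length is $\ell+1$. By Claim B3, every extendable path with at most $0.7\ell$ vertices is a subpath of a tight cycle.

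If $T$ is tight and $S\subseteq T$, then (R5) gives
\begin{equation}\label{exact}
\rho_{G-(T\setminus S)}(S)=|S| .
\end{equation}
Also, for each $v\in T$ some long cycle avoids $T-v$, and so meets $T$ exactly in $v$. We call it a \emph{private cycle} of $v$. In particular, $v$ has at least two neighbours outside $T$.

\begin{claim}{C1}
Every path $R$ with $|R|\le0.69\ell$ is a subpath of a tight cycle, and $G-R$ is $2$-connected.
\end{claim}
\begin{proof}
We first show that $G-R$ is $2$-connected when $R$ is extendable. Let $T$ be a tight cycle through $R$, and suppose that $G-R-z$ is disconnected for some vertex $z$. We have $\tau(G-R-z)\ge0.31\ell$. Let $C$ be a component of $G-R-z$ other than the one containing its long cycles.

Every long cycle that meets $C$ also meets that other component, so it leaves $C$ through two distinct vertices of $N(C)\subseteq R\cup\{z\}$. Applying this to a private cycle, we obtain:
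\begin{equation}\label{star}
\text{no tight cycle meets $C$ and contains $N(C)\cap R$.}
\end{equation}
In particular, $T$ avoids $C$.

Suppose that $|N(C)\cap R|\le1$. A long cycle through a vertex of $C$ then uses an edge from $C$ to the only vertex of $N(C)\cap R$. This edge lies on a tight cycle, contrary to \eqref{star}.

So we can take two vertices of $N(C)\cap R$ that are consecutive along $R$, and replace the part of $R$ between them by a path through $C$. The resulting path $R'$ contains $N(C)\cap R$ and forms a cycle with $T-R$. Every long cycle of $G-R-z$ avoids $R'$ and meets $T-R$. Hence $\tau(G-R')\ge0.31\ell$ and $\rho_{G-R'}(T-R)\ge2$. By Claim B2, $R'$ is extendable, and then $|R'|\le0.7\ell$ by Claim B1. So $R'$ lies on a tight cycle, again contrary to \eqref{star}.

It remains to show that $R$ is extendable, which we do by induction on $|R|$. Single vertices are extendable. Otherwise let $a,y$ be the ends of $R$. The path $R-y$ lies on a tight cycle, so $a$ has a neighbour $a'\notin R$. Moreover $G-(R-y)$ is $2$-connected, so it has two disjoint paths from $\{a',y\}$ to a long cycle of $G-R$. Now Claim B2(b) applies.
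\end{proof}

It follows that if $|R|\le0.69\ell$, then every vertex of $G$ has at least two neighbours outside $R$.

\begin{claim}{C2}
If $R$ is a path with $|R|\le0.67\ell$, then $G-R$ has diameter at most $\ell^{0.34}-1$. Consequently $R$ can be extended to end at any prescribed vertex of $G-R$ by adding at most $\ell^{0.34}$ vertices.
\end{claim}
\begin{proof}
For $b\le0.68$, let $p(b)$ be the maximum of $1+\operatorname{diam}(G-R)$ over all paths $R$ with $|R|\le b\ell$. Such a path can be extended to any outside vertex by adding at most $p(b)$ vertices.

Let $|R|\le0.68\ell$, and let $x\notin R$ be adjacent to an end of $R$. Suppose that $G-R$ has a shortest path with $4\Delta$ vertices starting at $x$. Together with $R$ it lies on a tight cycle. By \eqref{exact}, its first $\Delta$ vertices and its last $\Delta$ vertices both have rank $\Delta$ in $G-R$. Claim A4 then contradicts its being shortest. Hence $p(0.68)\le8\Delta$.

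Next let $p$ be an integer with $p(b)\le p$ and $\ell^{1/3}\le p\le8\Delta$. We show that
\begin{equation}\label{rec}
p(b-0.001)=O(\ell^{1/5}p^{2/5}).
\end{equation}
Put $r=\lceil\ell^{1/5}p^{2/5}\rceil\le p$ and $g=\lfloor\ell/(10^4p)\rfloor$. Let $|R|\le(b-0.001)\ell$ and $x,y\notin R$. To \emph{visit} $x$ means to extend the current path to a neighbour of $x$ not yet on it, and then by $r-1$ further vertices. We mark these last $r$ vertices; they are within distance $r$ of $x$ in $G-R$.

Starting from $R$, visit $x$ a total of $2g$ times, and call the added portion $P$. Next visit $y$ a total of $g$ times, and then extend to an unused neighbour of the first vertex added after $P$. This second portion spans a cycle $Z_1$. Obtain a cycle $Z_2$ in the same way from $g$ more visits to $y$. Altogether we add at most $8gp+2p\le0.001\ell$ vertices, so all the extensions are possible, and the final path lies on a tight cycle $T$.

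There are $2gr$ marked vertices on $P$ and $gr$ on each $Z_i$. By \eqref{exact} and (R4), the marked vertices on $P$ are joined to those on $Z_1\cup Z_2$ by $2gr$ disjoint paths with no inner vertex on $T$. By Claim A2, one of them has length at most $30\ell(gr)^{-2/3}=O(r)$. So $x$ and $y$ are at distance $O(r)$ in $G-R$, which proves \eqref{rec}.

Six applications of \eqref{rec} give $p(0.674)=O(\ell^{e})$, where $e=\frac13+(\frac25)^6(0.99-\frac13)<0.337$.
\end{proof}

\begin{claim}{C3}
If $R$ is a path with $|R|\le0.66\ell$, then every vertex has at least $\ell^{0.65}$ neighbours outside $R$.
\end{claim}
\begin{proof}
Otherwise, by Claim C2, we can extend $R$ to contain all neighbours of some vertex by adding at most $\ell^{0.99}$ vertices. This contradicts the remark after Claim C1.
\end{proof}

\begin{claim}{C4}
$G$ is bipartite.
\end{claim}
\begin{proof}
Suppose not. By Claim C2, $G$ has diameter at most $\ell^{0.34}$, so it has an odd cycle $O$ with $|O|\le\Delta$. Choose $x,y\in O$ so that the two arcs between them differ in length by one. Let $R$ be the longer arc, and obtain $H$ from $G$ by deleting the inner vertices of the shorter one. Then $\tau(H)\ge\ell-\Delta$.

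By Claim C1, $H-R=G-O$ is $2$-connected, and each of $x,y$ has two neighbours in it. So $R$ is extendable in $H$ by Claim B2(b). By Claim B3, it lies on a cycle of $H$ of length $\ell$ or $\ell+1$. Either this cycle, or the one obtained by replacing $R$ with the shorter arc, has length $\ell$. This is a contradiction.
\end{proof}

\subsection{The bipartite case}

\begin{claim}{D1}
Any two vertices have fewer than $4\ell$ common neighbours.
\end{claim}
\begin{proof}
Suppose that $x,x'$ have at least $4\ell$ common neighbours, and let $v$ be one of them. Take a tight cycle $T$ through the path $xvx'$ and a private cycle $D$ of $v$. Every common neighbour outside $T$ lies on $D$, since otherwise it could replace $v$ on $T$ to give a long cycle disjoint from $D$. So $D$ contains at least $2\ell$ common neighbours, and it avoids $x$ and $x'$. Take two disjoint subpaths of $D$, each with at least $\ell$ vertices and with common neighbours as its ends. Closing one through $x$ and the other through $x'$ gives two disjoint long cycles.
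\end{proof}

\begin{claim}{D2}
There are sets $\Gamma\subseteq Y\subseteq V(G)$ with $|Y|\le\ell^{1.27}$ and $|\Gamma|\ge|Y|/3$ such that every vertex of $\Gamma$ has at least $0.3\ell$ neighbours in $Y$. Moreover, either $\Gamma=V(G)$ or $|Y|\ge\ell^{1.27}/4$.
\end{claim}
\begin{proof}
If $|G|\le\ell^{1.27}$, put $I=V(G)$. Otherwise let $T$ be a tight cycle and put $\sigma=\ell^{1.27}/2$. Take a depth-first search forest of $G-T$, and join its roots to an artificial root. Let $y$ be a lowest node with more than $\sigma$ proper descendants. Some union $I$ of subtrees rooted at children of $y$ satisfies $\sigma/2\le|I|\le\sigma+1$. Every vertex of $N(I)\setminus T$ is $y$ or an ancestor of $y$. Since $G-T$ has no long cycle, it is at distance less than $\ell$ from $y$ in the forest. Hence $|N(I)|\le3\ell$.

In both cases put $Y=I\cup N(I)$. Let $B_0$ and $B_1$ consist of the vertices of $N(I)$ with fewer than $\ell^{0.9}$ and fewer than $\ell$ neighbours in $I$, respectively. Let $\Gamma$ consist of the vertices of $I$ with at most $48\ell^{0.63}$ neighbours in $B_0$ and at most $48\ell^{0.73}$ neighbours in $B_1$. In the first case $\Gamma=V(G)$. In the second, counting edges shows that each of the two conditions excludes at most $|I|/4$ vertices, so $|\Gamma|\ge|I|/2\ge|Y|/3$.

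Suppose that some $v\in\Gamma$ has degree less than $0.3\ell$. We shall build a path $R$ that contains almost all its neighbours, starting from $R=v$.

Let $S\subseteq N(v)$ and $\theta\ge\ell^{0.65}$. Suppose that $|R|\le0.66\ell$, that $s=|S\setminus R|\ge\ell^{0.65}$, and that every vertex of $S\setminus R$ has at least $\theta$ neighbours in $Y\setminus R$. Apply (T2) to the edges from $S\setminus R$ to $Y\setminus R$. Since $G$ is bipartite, we get a cycle of $G-R$ with exactly half of its vertices in $S$, and with at least $s\theta\ell^{-1.27}$ such vertices. By Claim C2, we can extend $R$ until it first meets this cycle by adding at most $\ell^{0.34}$ vertices. We then continue around the whole cycle.

Provided that $|R|\le0.66\ell$ and the degree condition persist, at most $\ell^{1.27}\theta^{-1}\log\ell$ such rounds leave fewer than $\ell^{0.65}$ vertices of $S$ outside $R$. In total they add at most
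\[
2|S|+\ell^{1.61}\theta^{-1}\log\ell
\]
vertices to $R$.

First do this with $S=N(v)\cap(B_1\setminus B_0)$ and $\theta=\ell^{0.9}/2$. Here $|R|\le\ell^{0.8}$ throughout, so the degree condition persists. Then do it with $S=N(v)\setminus B_1$ and $\theta=\ell^{0.65}$. Now $|R|\le0.6\ell+o(\ell)$ throughout. The degree condition holds for vertices of $I$ by Claim C3, and for the other vertices of $S$ because they have at least $\ell$ neighbours in $I$.

At the end, at most $2\ell^{0.65}+48\ell^{0.63}$ neighbours of $v$ lie outside $R$. By Claim C2 we can include them all by adding $O(\ell^{0.99})$ vertices. This contradicts Claim C3.
\end{proof}

Call a collection of at most $\ell^{0.1}$ disjoint paths \emph{forbidden} if all their ends lie in $\Gamma$ and it can be split into two families, each covering at least $\ell$ vertices.

\begin{claim}{D3}
There is a set $M$ of $o(\ell)$ vertices such that $G-M$ contains no forbidden collection.
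\end{claim}
\begin{proof}
Let $R$ be a path with $|R|\le0.01\ell$. Every vertex of $\Gamma$ has at least $0.29\ell$ neighbours in $Y\setminus R$. So the greedy algorithm finds a set of at most $\ell^{0.28}$ vertices of $Y\setminus R$ that contains a neighbour of every vertex of $\Gamma$. By Claim C2, we can extend $R$ through this set by adding at most $\ell^{0.62}$ vertices.

Start from a single vertex and do this $\lceil\ell^{0.1}\rceil$ times. We obtain a path $M$ with $o(\ell)$ vertices and with $\lceil\ell^{0.1}\rceil$ disjoint segments, each containing a neighbour of every vertex of $\Gamma$. Given a forbidden collection in $G-M$, we could join the paths of each family cyclically, using a different segment for each connection. This would give two disjoint long cycles.
\end{proof}

\begin{claim}{D4}
$\Gamma=V(G)$ and $|G|\le10^4\ell$.
\end{claim}
\begin{proof}
By Claim D2, it suffices to prove that $|Y|\le10^4\ell$. Put $a=\lceil\ell/200\rceil$. Take a maximal family of disjoint paths in $G-M$, each with $a$ or $a+1$ vertices and with its ends in $\Gamma$. By Claim D3 it has fewer than $400$ members. Let $K$ be the union of $M$ and these paths, so that $|K|\le3\ell$.

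Let $\Gamma'$ consist of the vertices of $\Gamma\setminus K$ with at most $0.2\ell$ neighbours in $K$. Suppose that $|\Gamma'|\ge|Y|/10$. Then the edges inside $Y\setminus K$ with an end in $\Gamma'$ form a graph of average degree at least $0.01\ell$. By (T2), this graph has a path of length at least $0.01\ell$. One of any two consecutive vertices of the path is in $\Gamma$, so a subpath of it could be added to our family. Hence $|\Gamma'|<|Y|/10$.

If $|Y|>10^4\ell$, then at least $|Y|/3-|Y|/10-3\ell\ge|Y|/5$ vertices have more than $0.2\ell$ neighbours in $K$. So some two vertices of $K$ have at least
\[
\frac{|Y|}{5}\binom{0.2\ell}{2}\Big/\binom{3\ell}{2}>4\ell
\]
common neighbours, contrary to Claim D1.
\end{proof}

We can now finish the proof. By Claims D2 and D4, $G$ has minimum degree at least $0.3\ell$ and at most $10^4\ell$ vertices. Each side of the bipartition has at least $1.5\ell$ vertices, because a long cycle survives the deletion of any $\ell$ vertices and has at least $\ell/2$ vertices on each side.

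Apply (T3) to $G-M$ with $\gamma=10^{-14}$. The resulting paths cover fewer than $2\ell$ vertices, since otherwise cutting one of them would produce a forbidden collection. Hence the resulting set $Q$ has $|Q|\le1.001\ell$, and $G-M-Q$ has at most $10^{-6}\ell^2$ edges. Choose $X\subseteq Q$ with $|X|\le0.999\ell$ and $|Q\setminus X|\le0.003\ell$.

Call a vertex of $G-M-Q$ \emph{good} if it has at least $0.29\ell$ neighbours in $X$. At most $0.001\ell$ vertices of $G-M-Q$ have more than $0.002\ell$ neighbours in that graph, and all its other vertices are good. In particular, each side contains a good vertex. So $Q$ has at least $0.29\ell$ vertices on each side, and therefore at most $0.711\ell$ on each side.

Since $|M\cup X|\le\ell$, the graph $G-M-X$ has a long cycle, and hence a path $P$ with exactly $\ell$ vertices. On each side, the number of good vertices outside $P$ is at least
\[
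(1.5-0.711-0.5-0.001)\ell-o(\ell)>0.28\ell .
\]
Choose $\lfloor0.28\ell\rfloor$ of them on one side and regard them as one-vertex paths. We repeatedly merge two paths through an unused vertex of $X$ adjacent to an end of each. Every end always has at least $0.01\ell$ unused neighbours in $X$. As $|X|<\ell$, a merge is possible whenever there are more than $100$ paths. We end with at most $100$ paths covering at least $0.55\ell$ vertices.

Do the same starting from the other side; this uses vertices of $X$ from the opposite class. Altogether we have at most $200$ disjoint paths in $G-M-P$ that cover at least $1.1\ell$ vertices. With $P$ they form a forbidden collection, contrary to Claim D3. Hence $\tau(G)\le\ell$, and Theorem~\ref{main} is proved.\qed

\end{document}
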